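\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{How Much Surplus Can a Seller of\\ Supplemental Information Extract?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A data broker sells signals to a decision maker whose private type is the signal she already owns. \citet{Sk} showed that the broker extracts the efficient surplus if there are two actions or if payoffs are diagonal. I treat arbitrary payoffs. With $m$ actions, optimal revenue is at least $1/(m-1)$ of the efficient surplus under every distribution of types. With two states, it is at least one half, however many actions there are. Both constants are best possible. I also determine exactly when the whole surplus can be extracted. This is possible on every finite type space if and only if an explicit system of linear inequalities is feasible. It is possible on the space of all signals if and only if, after redundant actions are deleted, all mistakes in a given state are equally costly.

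\medskip
\noindent\textbf{Keywords:} Selling Information, Surplus Extraction, Revenue Guarantees, Multidimensional Screening
\end{abstract}

\section{Introduction}
A firm that buys data usually has data of its own, and the vendor seldom knows what they contain. What the firm will pay for a new dataset depends on how the two fit together. This gives the vendor an instrument for screening: he can design a product that completes one customer's records and is of little use to anyone else. This paper asks how much of the value of information that instrument captures.

I work in the model of \citet{Sk}. A decision maker privately owns a signal, and before seeing its realization she may buy a second one from a data broker. The main results of that paper are that the broker extracts the efficient surplus when there are two actions and when the payoff matrix is diagonal. An example there shows that extraction can fail with three actions. Two questions remain. How much does the broker lose when extraction fails? And for which payoffs does it fail?

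My first result is that with $m$ actions the broker can secure the share $1/(m-1)$ of the efficient surplus, whatever the payoffs, the states, and the distribution of types. The proof gives a payoff-specific share $1/H$, which equals one for binary actions and for diagonal payoffs. Both earlier extraction results are therefore special cases. In the menu, the decision maker names a plan of action and pays a fixed fraction of its expected regret. The broker then corrects her mistakes at random, and corrects costlier mistakes more often. The constant $1/(m-1)$ cannot be improved for any $m$.

A small number of states also protects the broker. With two states he can make every type fully informed and charge her half of her willingness to pay, for any number of actions. One half is again best possible. With $n$ states there is a positive guarantee that depends only on $n$.

The second question has two answers. If the type space consists of all signals, extraction requires that the cost of a mistake depend only on the state. If the type space is an arbitrary finite set, the broker can conceal a recommendation among random decoys, and extraction is possible for a strictly larger class of payoffs. I characterize that class by linear inequalities. It is also the class for which optimal revenue equals the efficient surplus under every distribution of types.

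\subsection{Illustrative example}\label{sec:lender}
A lender faces a good or a bad applicant. She can approve, reject, or pay for a manual review. Her losses relative to the correct decision are
\[
\begin{array}{l|cc}
 & \omega_1\ (\text{good}) & \omega_2\ (\text{bad})\\ \hline
a_1\ (\text{approve}) & 0 & 1\\
a_2\ (\text{reject}) & 1 & 0\\
a_0\ (\text{review}) & x & x
\end{array}
\qquad 0<x<\tfrac12 .
\]
Learning that an applicant is bad saves $x$ for a lender who would have ordered a review, and saves $1$ for a lender who would have approved. A report priced for the first lender may thus attract the second.

For no value of $x$ can one menu extract the efficient surplus from all conceivable lenders. Extraction from every finite population of lenders is possible exactly when $x\ge 1/3$. For smaller $x$ the broker still secures the share $1/(2-x)$.

\medskip
Section~2 discusses related work and Section~3 sets out the model. Section~4 states the results and describes the menus. Section~5 concludes, and the Appendix contains the proofs.

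\section{Related Literature}
The closest paper is \citet{Sk}, from which I take the model and the idea of selling corrections to the buyer's intended actions. Its Propositions~2 and~3 are the extraction results for binary actions and diagonal payoffs. The representation of signals is that of \citet{GK}.

In \citet{BKP} and \citet{BBS}, the buyer has observed her private information before she contracts. For the latter model, \citet{BCVZ} show that with two states and $m$ actions, selling only full information loses a factor of order $m$ in the worst case. Their benchmark is optimal revenue, whereas mine is the efficient surplus. \citet{KSY} characterize when a posted price for full information is optimal. In \citet{HZZ} the buyer's type is an information structure, as it is here, but the seller's signal must be conditionally independent of the buyer's. My menus rely on correlation between the two.

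Several tools come from elsewhere. The random price in Proposition~\ref{p:share}, and the sum that defines $H$, are those of single-good pricing with unknown demand \citep{BQ,EM}. The incentive argument adapts \citet{BDM}. The new step is to run that mechanism, unseen by the buyer, at each point of the extended state space. Hiding one true recommendation among random ones is the device behind the functional representation lemma \citep{EK}, and is related to the privacy-preserving signals of \citet{SY}. \citet{Kr} uses secret randomization over information structures to extract surplus in a different setting. To pass from finite to general type distributions I use a standard price discount, as in \citet{MP}.

\section{Model}
There are $n\ge2$ states $\omega\in\Omega$, with a full-support prior $\mu$, and $m\ge2$ actions $a\in A$. The decision maker's payoff is $u(a,\omega)$. As in \citet{Sk}, each state has a unique optimal action $a^*(\omega)$. The \emph{regret} of action $a$ is
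\[
r(a,\omega)=u(a^*(\omega),\omega)-u(a,\omega).
\]
Regret extends linearly to mixed actions, and $r_a$ denotes the vector $r(a,\cdot)$. For $\nu\in\mathbb{R}^\Omega_+$ let
\[
\ell(\nu)=\min_{a\in A}\, r_a\cdot\nu .
\]
This function is nondecreasing, concave, and homogeneous of degree one.

\subsection{Information}
Let $\PP$ be the product of $\mu$ and Lebesgue measure on $\Omega\times[0,1]$. A \emph{signal} is a finite measurable partition of this space, and its cells are \emph{messages}. I identify a finite-valued random variable with the partition it generates. The set of signals is $\Pi$, and $\pi\vee\sigma$ is the common refinement of $\pi$ and $\sigma$.

The \emph{mass vector} of a set $s$ is given by $\nu_s(\omega)=\PP(s\cap(\{\omega\}\times[0,1]))$. The expected regret of a decision maker who owns $\pi$, and her value for an additional signal $\sigma$, are
\[
R(\pi)=\sum_{s\in\pi}\ell(\nu_s),\qquad V(\sigma\mid\pi)=R(\pi)-R(\pi\vee\sigma).
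\]
Thus $R(\pi)$ is her willingness to pay for full information, written $\overline U-U(\pi)$ in \citet{Sk}.

\subsection{Data broker's problem}
The decision maker's type lies in a set $\T\subseteq\Pi$ and has distribution $F$.\footnote{The only regularity required is that balls of the pseudometric $\dist(\pi,\pi')=\sup_\sigma|V(\sigma\mid\pi)-V(\sigma\mid\pi')|$ be measurable.} She chooses from a menu $\{(\sigma(\pi),t(\pi))\}_{\pi\in\T}$ before any message is realized. The menu is \emph{feasible} if $t$ is measurable and, for all $\pi,\pi'\in\T$,
\begin{align}
V(\sigma(\pi)\mid\pi)-t(\pi)&\ge V(\sigma(\pi')\mid\pi)-t(\pi'),\tag{IC}\\
V(\sigma(\pi)\mid\pi)-t(\pi)&\ge0.\tag{IR}
\end{align}
\emph{Optimal revenue} $\Rev(F)$ is the supremum of $\int t\,dF$ over feasible menus. It is at most the \emph{efficient surplus} $S(F)=\int R\,dF$.

The broker \emph{extracts the efficient surplus on $\T$} if some feasible menu has $t(\pi)=R(\pi)$ for all $\pi\in\T$. Equivalently, for each $\pi\in\T$ there is a signal $\sigma$ with
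\begin{equation}\label{e:extract}
R(\pi\vee\sigma)=0\qquad\text{and}\qquad V(\sigma\mid\pi')\le R(\pi)\quad\text{for all }\pi'\in\T .
\end{equation}

\section{Analysis}
The menus below use random draws that no type observes. The first lemma shows that such draws are available within the model when the type space is finite, and that this case suffices for revenue guarantees.

\begin{lemma}\label{l:finite}
\begin{itemize}
\item[a.] If $\T$ is finite, there is a uniform random variable on $\Omega\times[0,1]$ that is independent of the state and all signals in $\T$ taken together.
\item[b.] If $\T$ is finite, some feasible menu attains $\Rev(F)$.
\item[c.] If $\Rev(F)\ge\gamma S(F)$ for every finitely supported $F$ on $\Pi$, then the same holds for every $F$.
\end{itemize}
\end{lemma}
See Appendix~\ref{a:finite} for the proof.

\subsection{A guarantee in terms of the actions}
Let $0=v_0<v_1<\dots<v_L$ be the distinct values of $r(\cdot,\omega)$ in state $\omega$. Define
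\[
H(\omega)=\sum_{i=1}^{L}\Big(1-\frac{v_{i-1}}{v_i}\Big),\qquad H=\max_{\omega}H(\omega).
\]
Let $\kappa$ be the largest ratio of two positive regrets in the same state. The sum has at most $m-1$ terms, each at most one, and for $i\ge2$ the $i$th term is at most $\ln(v_i/v_{i-1})$. Hence $H\le\min\{m-1,\,1+\ln\kappa\}$.

\begin{proposition}\label{p:share}
On every finite type space there is a feasible menu in which each type $\pi$ pays at least $R(\pi)/H$. Consequently, for every $F$,
\[
\Rev(F)\ \ge\ \frac{S(F)}{H}\ \ge\ \frac{S(F)}{\min\{m-1,\ 1+\ln\kappa\}} .
\]
\end{proposition}

\subsubsection{Random error correction}\label{sec:menu}
In state $\omega$ the broker secretly draws a threshold $p$, with
\begin{equation}\label{e:threshold}
\PP(p=v_i\mid\omega)=\frac1H\Big(1-\frac{v_{i-1}}{v_i}\Big),\qquad i=1,\dots,L,
\end{equation}
and $p=\infty$ with the remaining probability. A \emph{plan} of type $\pi$ is a map $\alpha:\Omega\times[0,1]\to A$ that is constant on each message of $\pi$. For each plan $\alpha$ of each type, the broker offers the signal $\sigma_\alpha$ that announces $a^*(\omega)$ if $p\le r(\alpha,\omega)$ and is silent otherwise. Its price is
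\[
t_\alpha=\E[r(\alpha,\omega)]/H .
\]

This price is what the buyer would pay on average if she were charged $p$ for each correction. She wants a correction exactly when her mistake costs at least $p$, so she does best to name the plan she will follow after silence. That plan may differ from the one she would follow without the broker. But all her plans have expected regret at least $R(\pi)$, so a change of plan cannot lower her payment. Appendix~\ref{a:share} gives the details.

\subsubsection{The guarantee is sharp}
\begin{proposition}\label{p:sharp}
Let $\varepsilon>0$.
\begin{itemize}
\item[a.] For every $m\ge2$ there are a decision problem with $m$ actions and $m$ states, and a distribution $F$ on $m-1$ types, such that $\Rev(F)<\big(\frac1{m-1}+\varepsilon\big)S(F)$.
\item[b.] For any $0<v_1<\dots<v_L$ there are a decision problem whose positive regrets in every state are exactly these numbers, and a finitely supported $F$, such that $\Rev(F)<\big(\frac1H+\varepsilon\big)S(F)$.
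\end{itemize}
\end{proposition}
Taking a long geometric sequence from $1$ to $\kappa$ in part (b) shows that the bound $1/(1+\ln\kappa)$ is also sharp. The proof, in Appendix~\ref{a:sharp}, builds ladders of types. A signal that removes some fraction of the regret on one rung removes, on average, nearly as large a fraction or more on the next rung. The broker is then in the position of a monopolist with a single good.

\subsection{A guarantee in terms of the states}
The share $1/(m-1)$ tends to zero as actions are added. A different menu shows that the broker's actual share can tend to zero only if the number of states grows as well.

For a type $\tau$, define the \emph{elimination signal} $\check\tau$. It reports one state $g(s)$ for each message $s\in\tau$. For the realized message, $g(s)$ is uniform on the $n-1$ false states. For the other messages, the entries are independent and uniform on $\Omega$. Type $\tau$ knows which entry to read and can rule out one state. Other types may not know which entry is meaningful.

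\begin{lemma}\label{l:elim}
If $\T$ is finite and the draws are made as in Lemma~\ref{l:finite}(a), then for all $\pi,\tau\in\T$,
\[
\frac{R(\tau)}n+R(\pi\vee\check\tau)\ \ge\ \frac{R(\pi)}n .
\]
\end{lemma}

\begin{proposition}\label{p:states}
\begin{itemize}
\item[a.] Let $n=2$. On every finite type space the menu $\{(\check\pi,R(\pi)/2)\}_{\pi\in\T}$ is feasible and makes every type fully informed. Hence $\Rev(F)\ge S(F)/2$ for every $F$.
\item[b.] For every $\varepsilon>0$ there are a two-state problem and a finitely supported $F$ with $\Rev(F)<(\frac12+\varepsilon)S(F)$.
\item[c.] For every $n$ and every $F$, $\Rev(F)\ge(2n)^{-n}S(F)$.
\end{itemize}
\end{proposition}
Appendices~\ref{a:elim} and~\ref{a:states} prove the lemma and the proposition.

\subsection{Efficient surplus extraction}
Deleting an action that is not uniquely optimal at any belief leaves $\ell$ unchanged. Delete such actions one at a time until none is left. If a single action survives, information is worthless. Otherwise, call the resulting problem \emph{reduced}. Let $A^*=\{a^*(\omega):\omega\in\Omega\}$. In a reduced problem $|A^*|\ge2$.

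\subsubsection{Decoy recommendations}\label{sec:decoy}
Fix an optimal plan of type $\pi$, and let $S_a$ be the event on which it prescribes $a$. Consider a signal $(Y_a)_{a\in A}$ with one recommendation for each action. On $S_a$ the entry $Y_a$ equals $a^*(\omega)$. Off $S_a$ it is an independent decoy, drawn from a distribution $\beta^a$ on $A^*$. Type $\pi$ reads the right entry and never errs. The next condition says that any way of using $Y_a$ can be replaced by ignoring it, at a cost of at most $r(a,\omega)$ when the entry is genuine and at no cost when it is a decoy.

\begin{definition}
A distribution $\beta\in\Delta(A^*)$ is a \textbf{decoy for} $a$ if for every map $b:A^*\to A$ there is a mixed action $q\in\Delta(A)$ such that, for all $\omega$,
\begin{align}
r(q,\omega)&\le r(a,\omega)+r\big(b(a^*(\omega)),\omega\big),\tag{D1}\label{D1}\\
r(q,\omega)&\le \sum_{k\in A^*}\beta(k)\,r(b(k),\omega).\tag{D2}\label{D2}
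\end{align}
\end{definition}
For each $a$, this is a finite system of linear inequalities in $\beta$ and the mixed actions $q$, one for each $b$. It involves neither the prior nor the types.

\begin{proposition}\label{p:decoy}
In a reduced problem the following are equivalent.
\begin{itemize}
\item[(i)] Every action has a decoy.
\item[(ii)] The broker extracts the efficient surplus on every finite type space.
\item[(iii)] $\Rev(F)=S(F)$ for every distribution $F$ on $\Pi$.
\end{itemize}
\end{proposition}
The proof is in Appendix~\ref{a:decoy}.

\subsubsection{The space of all signals}
When $\T=\Pi$, any draw the broker makes is observed by some type, and random decoys lose their force. Call a problem \emph{flat} if, in each state, all suboptimal actions have the same payoff. Equivalently, $H=1$.

\begin{proposition}\label{p:flat}
Consider a reduced problem.
\begin{itemize}
\item[a.] The broker extracts the efficient surplus on $\Pi$ if and only if the problem is flat.
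\item[b.] If every action is optimal in some state, then the conditions of Proposition~\ref{p:decoy} hold if and only if the problem is flat.
\end{itemize}
\end{proposition}
The proof is in Appendix~\ref{a:flat}. Suppose $m=n$ and different states have different optimal actions. Then flat payoffs are diagonal payoffs plus a function of the state. In this case the sufficient condition of \citet{Sk} is thus necessary, up to that normalization, even if only finite type spaces are considered.

\subsubsection{Example}
The lender's problem of Section~\ref{sec:lender} separates Propositions~\ref{p:decoy} and~\ref{p:flat}. It is reduced and has $H=2-x$, so it is not flat. For $i=1,2$, the point mass on $a_i$ is a decoy for $a_i$: take $q=b(a_i)$. I claim that $a_0$ has a decoy if and only if $x\ge1/3$.

Suppose $x\ge1/3$, and let $\beta$ be uniform. If $b$ is the identity, take $q=a_0$. Otherwise let $q$ be the equal mixture of $b(a_1)$ and $b(a_2)$, so that \eqref{D2} holds with equality. In state $\omega_1$, \eqref{D1} reads $r(b(a_2),\omega_1)-r(b(a_1),\omega_1)\le2x$. Because $b$ is not the identity, the left side is at most $1-x\le2x$. State $\omega_2$ is symmetric.

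Conversely, let $(\beta_1,\beta_2)$ be a decoy for $a_0$, and take $b(a_1)=a_1$ and $b(a_2)=a_0$. Both $a_1$ and $a_0$ are optimal at the belief $(1-x,x)$, so \eqref{D2} must hold with equality in both states. Then \eqref{D1} in state $\omega_2$ gives $\beta_1+\beta_2x\le2x$, that is, $\beta_1(1-x)\le x$. By symmetry $\beta_2(1-x)\le x$. Adding the two gives $x\ge1/3$.

\section{Conclusion}
Efficient surplus extraction with two actions is the case $m=2$ of a general fact: the broker's worst-case share with $m$ actions is exactly $1/(m-1)$. With two states and unrestricted actions it is exactly one half. Whether he can always obtain the whole surplus can be read from the payoff matrix, and the answer depends on whether he can randomize in a way that no type observes.

Two quantities are not determined here. One is the worst-case share for a given payoff matrix that fails the decoy condition, which lies in $[1/H,1)$. The other is the worst-case share with $n\ge3$ states and unrestricted actions, which lies between $(2n)^{-n}$ and $1/(n-1)$.

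\section{Appendix}

\subsection{Proof of Lemma~\ref{l:finite}}\label{a:finite}
\begin{proof}
Let $\bar r$ be the largest regret.

\emph{a.} The state and the signals in $\T$ generate a finite partition into atoms $\{\omega\}\times B$. On each atom of positive probability set $\xi(\omega,z)=|B\cap[0,z]|/|B|$, where $|\cdot|$ is Lebesgue measure. Then $\xi$ is uniform conditional on each atom. Any finite collection of independent finite-valued draws can be generated from $\xi$.

\emph{b.} Replace $\sigma(\pi)$ by the coarser signal that reports only type $\pi$'s best response to it, which is a map from her own messages to $A$. Her value is unchanged and no other type's value rises. We may therefore fix finite message sets. All values are then continuous functions of the conditional laws of the messages on the atoms. These laws range over a compact set, and each is realizable by part (a).

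By (IR), prices are at most $\bar r$, and by (IC) they differ by at most $\bar r$. So they lie in $[-\bar r,\bar r]$ whenever revenue is nonnegative. The maximum exists by compactness.

\emph{c.} Every signal agrees, outside a set of arbitrarily small probability $\delta$, with a signal built from finitely many rational intervals. The two are within distance $2\bar r\delta$, so $(\Pi,\dist)$ is separable. Given $\varepsilon\in(0,1)$, choose a measurable map $\phi:\T\to\Pi$ with finite range such that $\dist(\pi,\phi(\pi))\le\varepsilon^2$ with $F$-probability at least $1-\varepsilon$. Let $F_0$ be the image of $F$. Since $R$ is the value of full information, $S(F_0)=S(F)+O(\varepsilon)$.

Take an optimal menu for $F_0$, add the option of buying nothing, and multiply all prices by $1-\varepsilon$. Let each type pick a best item, with ties broken in a fixed order. Suppose $\dist(\pi,\phi(\pi))\le\varepsilon^2$, the original item of $\phi(\pi)$ is $(\sigma,t)$, and $\pi$ picks the discounted version of $(\sigma',t')$. Then
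\begin{align*}
V(\sigma'\mid\pi)-(1-\varepsilon)t'&\ge V(\sigma\mid\pi)-(1-\varepsilon)t,\\
V(\sigma\mid\phi(\pi))-t&\ge V(\sigma'\mid\phi(\pi))-t'.
\end{align*}
Adding gives $t'\ge t-2\varepsilon$. Prices are bounded, so $\Rev(F)\ge\Rev(F_0)-O(\varepsilon)\ge\gamma S(F)-O(\varepsilon)$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:share}}\label{a:share}
\begin{proof}
Draw $p$ according to \eqref{e:threshold}, using Lemma~\ref{l:finite}(a). For each regret level $v_j$ of state $\omega$,
\[
\E[\,p\,\one\{p\le v_j\}\mid\omega]=\frac1H\sum_{i=1}^j(v_i-v_{i-1})=\frac{v_j}H ,
\]
with the convention $\infty\cdot0=0$. Given the state, $p$ is independent of every plan. Hence $t_\alpha=\E[\,p\,\one\{p\le r(\alpha,\omega)\}]$.

Suppose type $\pi$ buys $\sigma_\alpha$. She follows every announcement, and after silence she uses some plan $\alpha'$ of her own. Her payment plus her expected regret is
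\begin{equation}\label{e:cost}
\E\big[\,p\,\one\{p\le r(\alpha,\omega)\}+r(\alpha',\omega)\one\{p>r(\alpha,\omega)\}\big]\ \ge\ \E\big[\min\{p,r(\alpha',\omega)\}\big]=:\Phi(\alpha'),
\end{equation}
with equality if $\alpha=\alpha'$.

Let $\alpha_\pi$ minimize $\Phi$ over the plans of $\pi$, and assign her the item $(\sigma_{\alpha_\pi},t_{\alpha_\pi})$. By \eqref{e:cost}, this item has total cost $\Phi(\alpha_\pi)$ for her, and no item has a lower total cost. This is (IC). If $\alpha^0$ is her optimal plan without the broker, then $\Phi(\alpha_\pi)\le\Phi(\alpha^0)\le\E[r(\alpha^0,\omega)]=R(\pi)$, which is (IR). She pays $\E[r(\alpha_\pi,\omega)]/H\ge R(\pi)/H$. Lemma~\ref{l:finite}(c) extends the revenue bound to every $F$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:sharp}}\label{a:sharp}
Both parts use the following version of the equal-revenue argument from monopoly pricing.

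\begin{lemma}\label{l:ladder}
Fix $0=v_0<v_1<\dots<v_L$ and let $H_v=\sum_{j=1}^L(1-v_{j-1}/v_j)$. Let $\T_1,\dots,\T_L$ be nonempty finite sets of types. Suppose that $|R(\pi)-v_j|\le\delta$ for all $j$ and $\pi\in\T_j$, and that for all $j<L$, $\pi\in\T_j$, and $\sigma\in\Pi$,
\[
\frac1{|\T_{j+1}|}\sum_{\pi'\in\T_{j+1}}V(\sigma\mid\pi')\ \ge\ \frac{v_{j+1}}{v_j}\,V(\sigma\mid\pi)-\delta .
\]
Then some $F$ on $\bigcup_j\T_j$ has $S(F)\ge v_1H_v-\delta$ and $\Rev(F)\le v_1+(L+1)\delta$.
\end{lemma}
\begin{proof}
Spread probability $v_1(1/v_j-1/v_{j+1})$ uniformly over $\T_j$, where $1/v_{L+1}=0$. The bound on $S(F)$ follows by summation. In a feasible menu, let $t_j$ be the average payment in $\T_j$, and let $v_jy_j$ be the average value these types have for their own signals. Put $t_0=y_0=0$. Averaging (IC) over pairs in $\T_j\times\T_{j-1}$, or (IR) when $j=1$, gives $v_jy_j-t_j\ge v_jy_{j-1}-t_{j-1}-\delta$. Revenue is therefore
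\[
v_1\sum_{j=1}^L\frac{t_j-t_{j-1}}{v_j}\le v_1y_L+L\delta\le v_1+(L+1)\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (a)]
Take equally likely states $\omega_0,\dots,\omega_{m-1}$, actions $a_0,\dots,a_{m-1}$, and numbers $0=v_0<\dots<v_{m-1}$. Set
\[
r(a_j,\omega_0)=v_j\quad(j\ge0),\qquad r(a_{i-1},\omega_i)=v_{m-1}\quad(i\ge1),
\]
and for the moment let all other regrets be zero. For $1\le j\le m-1$, type $\pi_j$ pools $\omega_0,\dots,\omega_j$ and reveals each other state. Action $a_j$ is optimal on the pooled message, so $R(\pi_j)=v_j/m$.

Fix $\sigma$ and $j<m-1$. On the pooled message of $\pi_j$, action $a_j$ weakly dominates every $a_i$ with $i>j$. So $\pi_j$ has an optimal response to $\sigma$ on that message that uses only $a_0,\dots,a_j$. Let $\pi_{j+1}$ use this response on her own pooled message, with $a_j$ replaced by $a_{j+1}$. She has no regret in $\omega_{j+1}$. In $\omega_1,\dots,\omega_j$ she has the same regret as $\pi_j$, and in $\omega_0$ she has at most $v_{j+1}/v_j$ times as much. Thus $R(\pi_{j+1}\vee\sigma)\le\frac{v_{j+1}}{v_j}R(\pi_j\vee\sigma)$, which is equivalent to
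\[
V(\sigma\mid\pi_{j+1})\ge\frac{v_{j+1}}{v_j}V(\sigma\mid\pi_j).
\]

Now raise $r(a_j,\omega_i)$ to $\delta>0$ for $i\ge1$ and $j\notin\{i-1,i\}$. This makes $a_i$ the unique optimal action in $\omega_i$ and changes $R$ by at most $\delta$ at every signal. Lemma~\ref{l:ladder} applies with levels $v_j/m$ and error $O(\delta)$. With $v_j=K^j$ for $j\ge1$, we have $H_v\to m-1$ as $K\to\infty$. Choose $K$ large and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $M$ be large. Choose primes $d_1>\dots>d_L$ such that the numbers $k_j=2^{d_j}$ satisfy $k_L\ge M$ and $k_j\ge M^2k_{j+1}$. Let $\Omega$ be the field with $n=2^{d_1\cdots d_L}$ elements, with the uniform prior, and let $\mathbb F_j$ be its subfield of order $k_j$. A \emph{$j$-block} is a set $z+\lambda\mathbb F_j$ with $\lambda\ne0$.

Distinct blocks share at most two points. Indeed, if an $i$-block and a $j$-block share distinct points $z_0,z_1,z_2$, then $(z_2-z_0)/(z_1-z_0)$ lies in $(\mathbb F_i\cap\mathbb F_j)\setminus\{0,1\}$. This forces $i=j$, and both blocks equal $z_0+(z_1-z_0)\mathbb F_j$.

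For each state there is an action that guesses it, with regret $0$ in that state and $v_L$ elsewhere. For each $j$-block there is an action with regret $v_j$ on the block and $v_L$ elsewhere. Let $\T_j$ consist of the partitions of $\Omega$ into cosets of $\lambda\mathbb F_j$, for $\lambda\neq0$. On a given $j$-block, any action has regret below $v_j$ in at most two states. Hence $v_j(1-2/M)\le R(\pi)\le v_j$ for $\pi\in\T_j$.

Fix $\sigma$ and $j<L$. Call a state \emph{heavy} for a message of $\sigma$ if its posterior probability given that message is at least $k_j/(Mn)$. Each message has at most $Mn/k_j$ heavy states. Let $h$ be the probability that the true state is heavy for the realized message.

Consider $\pi\in\T_j$, which has $n/k_j$ cells. Given a message of $\sigma$, her response has regret below $v_j$ in at most $2n/k_j$ states. Those that are not heavy have total posterior probability at most $2/M$. Therefore $R(\pi\vee\sigma)\ge v_j(1-h-2/M)$, and
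\[
V(\sigma\mid\pi)\le v_j(h+2/M).
\]

Now let $\pi'$ be uniform on $\T_{j+1}$. Let her guess a heavy state in her cell if there is one, and take the cell's block action otherwise. Two distinct states share a cell with probability $(k_{j+1}-1)/(n-1)\le k_{j+1}/n$. So her cell contains a false heavy state with probability at most $Mk_{j+1}/k_j\le1/M$. Outside that event, her regret is $0$ if the true state is heavy and $v_{j+1}$ if it is not. Her average regret is thus at most $v_{j+1}(1-h)+v_L/M$, and her average value is at least $v_{j+1}h-3v_L/M$. Lemma~\ref{l:ladder} applies with $\delta=5v_L/M$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:elim}}\label{a:elim}
\begin{proof}
Fix a message $C\in\pi$ and write $\nu=\nu_C$. As an auxiliary experiment, draw independently for each state $\omega$ a message $s_\omega\in\tau$, with $\Pr(s_\omega=s)=\nu_{C\cap s}(\omega)/\nu(\omega)$. If $\nu(\omega)=0$, draw it arbitrarily. Let $\theta$ be the probability that all the $s_\omega$ coincide. Since $\nu_{C\cap s}\ge\Pr(s_\omega=s\text{ for all }\omega)\,\nu$,
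\begin{equation}\label{e:same}
\sum_{s\in\tau}\ell(\nu_{C\cap s})\ge\theta\,\ell(\nu).
\end{equation}

For a report $g:\tau\to\Omega$, the mass vector of $C\cap\{\check\tau=g\}$ has $\omega$-coordinate
\[
n^{-|\tau|}\,\frac n{n-1}\,\Pr\big(g(s_\omega)\ne\omega\big)\,\nu(\omega).
\]
The probability here is at least $\Pr(g(s_{\omega'})\ne\omega'\text{ for all }\omega')$. Let $n_s$ be the number of states with $s_\omega=s$. Given the draws, the fraction of maps $g$ with $g(s_{\omega'})\ne\omega'$ for all $\omega'$ is $\prod_s(1-n_s/n)$. Summing over $g$, the regret that remains on $C$ is at least
\[
\frac n{n-1}\,\ell(\nu)\ \E\prod_{s\in\tau}\Big(1-\frac{n_s}n\Big).
\]

If the draws do not all coincide, pick $s$ with $1\le n_s\le n-1$. The other factors have product at least $1-\sum_{s'\ne s}n_{s'}/n=n_s/n$, so the whole product is at least $(n-1)/n^2$. The remaining regret on $C$ is therefore at least $(1-\theta)\ell(\nu)/n$. Add $1/n$ times \eqref{e:same} and sum over $C$ to obtain
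\[
\frac{R(\pi\vee\tau)}n+R(\pi\vee\check\tau)\ge\frac{R(\pi)}n .
\]
Finally, $R(\tau)\ge R(\pi\vee\tau)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:states}}\label{a:states}
\begin{proof}[Proof of part (a)]
With two states, $\check\pi$ reveals the state to type $\pi$. Her payment plus remaining regret is $R(\pi)/2$ if she buys her own item and $R(\pi)$ if she buys nothing. By Lemma~\ref{l:elim} it is at least $R(\pi)/2$ for any other item. So the menu is feasible. Lemma~\ref{l:finite}(c) covers general $F$.
\end{proof}

\begin{proof}[Proof of part (b)]
Fix an integer $J\ge2$ and let the integer $K$ tend to infinity. All $o(1)$ terms are uniform over signals and menus.

\emph{Step 1: the environment.} The prior is uniform. The actions have regret vectors $(0,1)$, $(K^{2K+J+1},0)$, and $(K^l,K^{-l-1})$ for $1\le l\le2K+J$. For a small enough $\eta>0$, take disjoint sets $E_1,\dots,E_K$ in state $\omega_1$ and $G_1,\dots,G_{K+J}$ in state $\omega_2$, with
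\[
\PP(E_i)=\eta K^{-2i},\qquad \PP(G_i)=\eta K^{2i}.
\]
For $1\le j\le J$, type $\pi_j$ has the messages $E_i\cup G_{i+j}$, $1\le i\le K$, and learns the state elsewhere. Put $v_j=\eta K^{j+1}$, and let $F(\pi_j)$ be proportional to $1/v_j$.

On the message $E_i\cup G_{i+j}$, weight each action's two regrets by the probabilities of $E_i$ and $G_{i+j}$. The actions $l=2i+j$ and $l=2i+j-1$ give $\eta K^j(1,1/K)$ and $\eta K^j(1/K,1)$. Every action has a weighted regret of at least $\eta K^j$ in one of the two states.

For a signal $\sigma$, let $P_i$ and $Q_i$ be the laws of its message on $E_i$ and $G_i$. Write $\TV(P,Q)=1-\sum_y\min\{P(y),Q(y)\}$ for total variation distance. By the previous paragraph, the regret that $\sigma$ leaves on $E_i\cup G_{i+j}$, divided by $\eta K^j$, lies between $1-\TV(P_i,Q_{i+j})$ and $1-\TV(P_i,Q_{i+j})+2/K$. For every integer $j\ge1$ define
\[
x_j(\sigma)=\frac1K\sum_{i=1}^K\TV(P_i,Q_{i\oplus j}),
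\]
where $i\oplus j\in\{1,\dots,K\}$ is $i+j$ modulo $K$. For $j\le J$ the reduction modulo $K$ affects at most $J$ terms, so
\begin{equation}\label{e:values}
R(\pi_j)=v_j(1+o(1)),\qquad V(\sigma\mid\pi_j)=v_j\big(x_j(\sigma)+o(1)\big).
\end{equation}

\emph{Step 2: a signal retains half its effect for higher types.} Let $\theta=1-J^{-1/2}$ and $w_d=(1-\theta)\theta^d$. I claim that
\begin{equation}\label{e:half}
\sum_{d\ge0}w_d\,x_{j+d}(\sigma)\ge\tfrac12\,x_j(\sigma).
\end{equation}
Consider functions of $(i,y,z)\in\{1,\dots,K\}\times\sigma\times[0,1]$, with the Hilbert norm $\|f\|^2=\frac1{2K}\sum_{i,y}\int_0^1f^2\,dz$. Let $f=\one\{z\le P_i(y)\}$ and $g=\one\{z\le Q_{i\oplus j}(y)\}$. Let $T$ be the cyclic shift in $i$, which is an isometry. Then $x_{j+d}(\sigma)=\|f-T^dg\|^2$.

The average $\bar g=\sum_dw_dT^dg$ satisfies $\bar g=(1-\theta)g+\theta T\bar g$. Taking the inner product with $\bar g$ and using $\langle T\bar g,\bar g\rangle\le\|\bar g\|^2$ gives $\|\bar g\|^2\le\langle g,\bar g\rangle$. Hence $\|g\|^2-\|\bar g\|^2\ge\|g-\bar g\|^2$, and
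\begin{align*}
\sum_dw_d\|f-T^dg\|^2&=\|f-\bar g\|^2+\|g\|^2-\|\bar g\|^2\\
&\ge\|f-\bar g\|^2+\|g-\bar g\|^2\ \ge\ \tfrac12\|f-g\|^2 .
\end{align*}
This proves \eqref{e:half}.

\emph{Step 3: revenue.} Take a feasible menu $(\sigma_j,t_j)_{j\le J}$. Let $y_j=x_j(\sigma_j)\le1$, and let $\rho_j\ge0$ be the rent of $\pi_j$ divided by $v_j$. For $1\le d\le J-j$ we have $t_j\le R(\pi_j)=o(v_{j+d})$. So (IC) and \eqref{e:values} give $\rho_{j+d}\ge x_{j+d}(\sigma_j)-o(1)$. By \eqref{e:half},
\[
\tfrac12y_j\le(1-\theta)+\sum_{d=1}^{J-j}w_d\,\rho_{j+d}+\theta^{J-j+1}+o(1).
\]
Summing over $j$ gives $\frac12\sum_jy_j\le\sum_j\rho_j+2\sqrt J+o(1)$. Therefore
\[
\sum_j\frac{t_j}{v_j}=\sum_j(y_j-\rho_j)+o(1)\le\frac J2+2\sqrt J+o(1),
\]
while $\sum_jR(\pi_j)/v_j=J+o(1)$. It follows that $\Rev(F)/S(F)\le\frac12+2/\sqrt J+o(1)$. Choose $J$ large and then $K$ large.
\end{proof}

\begin{proof}[Proof of part (c)]
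Use induction on $n$, with part (a) as the base. Let $n\ge3$. By Lemma~\ref{l:finite}(c) we may assume that $\T$ is finite.

First, offer each $\check\tau$ at price $R(\tau)/(2n)$, along with the option of buying nothing. Suppose the best choice of type $\pi$ has price $t$ and leaves regret $\rho$. Lemma~\ref{l:elim} gives $2t+\rho\ge R(\pi)/n$, and this also holds if she buys nothing. Optimality gives $t+\rho\le R(\pi)/(2n)+R(\pi\vee\check\pi)$. Subtracting and integrating,
\[
\Rev(F)\ge\frac{S(F)}{2n}-\int R(\pi\vee\check\pi)\,dF .
\]

Next, let $\iota_\omega$ be the signal that says whether the state is $\omega$. On a message $s\in\pi$, the event $g(s)=\omega$ has mass vector $\nu_s/(n-1)$ with the $\omega$-coordinate set to zero. Hence $R(\pi\vee\check\pi)\le\frac1{n-1}\sum_\omega R(\pi\vee\iota_\omega)$.

The broker can give $\iota_\omega$ away and use any feasible menu for the $(n-1)$-state problem obtained by conditioning on the state not being $\omega$, with prices multiplied by $1-\mu(\omega)$. By induction, $\int R(\pi\vee\iota_\omega)\,dF\le(2n-2)^{n-1}\Rev(F)$. Combining the three inequalities,
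\[
S(F)\le\big(2n+4n^2(2n-2)^{n-2}\big)\Rev(F)\le(2n)^n\Rev(F).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{p:decoy}}\label{a:decoy}
\begin{proof}
Lemma~\ref{l:finite}(c) shows that (ii) implies (iii). For the converse, apply Lemma~\ref{l:finite}(b) to the uniform distribution on a finite $\T$. Since $t(\pi)\le R(\pi)$ for every type, a menu with revenue $S(F)$ has $t(\pi)=R(\pi)$ throughout.

\medskip
\noindent\emph{(i) implies (ii).} Let $\T$ be finite and $\pi\in\T$. Construct $\sigma=(Y_a)_{a\in A}$ as in Section~\ref{sec:decoy}, where $\beta^a$ is a decoy for $a$ and the draws come from Lemma~\ref{l:finite}(a). Then $R(\pi\vee\sigma)=0$.

Show the entries to a type $\pi'\in\T$ one at a time. Let $\tau$ be her information just before she sees $Y_a$. The decoy draw for $a$ is independent of $(\omega,\pi,\tau)$. On a message $C\in\tau$, let $b$ be her best response to $Y_a$. Its expected regret on $C$ is
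\[
\E\big[\one_{C\cap S_a}\,r(b(a^*(\omega)),\omega)\big]+\E\Big[\one_{C\setminus S_a}\sum_k\beta^a(k)\,r(b(k),\omega)\Big].
\]
By \eqref{D1} and \eqref{D2}, ignoring $Y_a$ and playing the corresponding $q$ adds at most $\E[\one_{C\cap S_a}r(a,\omega)]$. Hence $V(Y_a\mid\tau)\le\E[\one_{S_a}r(a,\omega)]$. Summing over $a$ gives $V(\sigma\mid\pi')\le R(\pi)$, so \eqref{e:extract} holds.

\medskip
\noindent\emph{(ii) implies (i).} Fix $a$. Because the problem is reduced, there is a strictly positive vector $\nu\le\mu/2$ at which $a$ is the unique minimizer in the definition of $\ell$. Take disjoint sets $E$ and $G$, each with mass vector $\nu$.

\emph{Step 1: test types.} For $E'\subseteq E$ and $G'\subseteq G$, let $\pi(E',G')$ have the messages $E'\cup G'$ and $E\setminus E'$ and reveal the state elsewhere. Let $\pi_0=\pi(\emptyset,\emptyset)$, so that $R(\pi_0)=\ell(\nu)$.

Suppose $\sigma$ satisfies \eqref{e:extract} for $\pi_0$ on a type space $\T$. Label each message of $\sigma$ with an action in $A^*$ that has zero expected regret on its intersection with $E$. The label $Y$ is a coarsening of $\sigma$, and $Y=a^*(\omega)$ almost surely on $E$.

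Let $e$, $d$, and $d_k$ be the mass vectors of $E'$, $G'$, and $G'\cap\{Y=k\}$. Let $e^k$ equal $e$ on the states with $a^*(\omega)=k$ and zero elsewhere. If $\pi(E',G')\in\T$, then $V(Y\mid\pi(E',G'))\le\ell(\nu)$, which reads
\begin{equation}\label{e:test}
\ell(e+d)\le\ell(\nu)-\ell(\nu-e)+\sum_{k\in A^*}\ell(e^k+d_k).
\end{equation}

\emph{Step 2: averaging.} In each state, cut each of $E$ and $G$ into $2^N$ pieces of equal probability. Let $\T_N$ be the finite set of test types for which $E'$ and $G'$ are unions of pieces. By (ii), Step~1 gives a label $Y_N$ for $\T_N$. Let $\beta^N_\omega\in\Delta(A^*)$ be its law on $G$ in state $\omega$. Pass to a subsequence along which $\beta^N_\omega\to\beta_\omega$ for every $\omega$.

Fix $e$ and $d$ such that all ratios $e(\omega)/\nu(\omega)$ and $d(\omega)/\nu(\omega)$ are dyadic rationals in $[0,1]$. For large $N$, choose $G'$ uniformly among the unions of pieces with mass vector $d$. The expectation of $d_k(\omega)$ is $\beta^N_\omega(k)d(\omega)$. Since $\ell$ is concave, \eqref{e:test} remains true when each $d_k$ is replaced by its expectation.

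Let $N\to\infty$, and extend the inequality by continuity to all $e,d$ between $0$ and $\nu$. For small $e$ we have $\ell(\nu)-\ell(\nu-e)=r_a\cdot e$. Homogeneity then gives
\begin{equation}\label{e:key}
\ell(e+d)\le r_a\cdot e+\sum_{k\in A^*}\ell\big(e^k+\beta(k)d\big)\qquad\text{for all }e,d\in\mathbb{R}^\Omega_+,
\end{equation}
where $\beta(k)d$ is the vector with coordinates $\beta_\omega(k)d(\omega)$.

\emph{Step 3: $\beta_\omega$ does not depend on $\omega$.} Take states $\omega,\omega'$ with different optimal actions. On the segment of beliefs supported on them, $\ell$ is piecewise linear, zero at the ends, and positive in between. So it has a kink at some interior belief $d$. At $d$ there are two optimal actions $c,c'$ with
\[
\Delta:=d(\omega)\big[r(c',\omega)-r(c,\omega)\big]=d(\omega')\big[r(c,\omega')-r(c',\omega')\big]>0 .
\]
Apply \eqref{e:key} with $e=0$. Bound the $k$th term using $c$ and the other terms using $c'$. This yields
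\[
\ell(d)\le\ell(d)-\Delta\big[\beta_\omega(k)-\beta_{\omega'}(k)\big].
\]
Thus $\beta_\omega(k)\le\beta_{\omega'}(k)$ for every $k$, and so $\beta_\omega=\beta_{\omega'}$. Since $|A^*|\ge2$, two states with the same optimal action can both be compared with a third. Hence all the $\beta_\omega$ equal one distribution $\beta$.

\emph{Step 4: $\beta$ is a decoy for $a$.} Fix $b$, and let $h(\omega)$ be the smaller of the right sides of \eqref{D1} and \eqref{D2}. Given $w\in\Delta(\Omega)$, let $e$ equal $w$ on the states where \eqref{D1} attains this minimum and zero elsewhere, and let $d=w-e$. Bounding the $k$th term of \eqref{e:key} using the action $b(k)$ gives $\ell(w)\le h\cdot w$. Therefore
\[
\max_{w\in\Delta(\Omega)}\ \min_{q\in\Delta(A)}\ (r_q-h)\cdot w\le0 .
\]
By the minimax theorem, some $q$ satisfies $r_q\le h$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:flat}}\label{a:flat}
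\begin{proof}
I first show that the problem is flat if every action has a decoy that is a point mass. Let the point mass on $k$ be a decoy for $a$. For any $c\in A$, set $b(k)=c$ and $b(k')=k'$ for $k'\ne k$. Then \eqref{D2} says $r_q\le r_c$. Since $c$ is uniquely optimal at some belief, $q$ is the pure action $c$. Now \eqref{D1} gives
\begin{equation}\label{e:worst}
r(c,\omega)\le r(a,\omega)\qquad\text{whenever }a^*(\omega)\ne k .
\end{equation}
With $c=k$ this implies $r_k\le r_a$ in every state, so $a=k$ because the problem is reduced. Then \eqref{e:worst} says that $a$ has the largest regret in every state where it is suboptimal. This holds for every $a$, so the problem is flat.

\medskip
\emph{a.} If the problem is flat, then $H=1$ and the threshold in \eqref{e:threshold} is a function of the state. No random draw is needed, so the proof of Proposition~\ref{p:share} applies to $\T=\Pi$. Every type pays at least $R(\pi)$, and by (IR) exactly $R(\pi)$.

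Conversely, suppose the broker extracts the efficient surplus on $\Pi$. Fix $a$ and use the notation of Appendix~\ref{a:decoy}. A single label $Y$ now satisfies \eqref{e:test} for all $E'$ and $G'$. For each state $\omega$, choose $k_\omega$ such that $G\cap\{Y=k_\omega\}$ has positive probability in that state. Taking $G'$ inside these sets gives \eqref{e:key} for all small $e$ and $d$, with $\beta_\omega$ the point mass on $k_\omega$. By homogeneity it holds for all $e$ and $d$. Steps~3 and~4 then show that $a$ has a decoy that is a point mass. Hence the problem is flat.

\medskip
\emph{b.} A flat problem satisfies condition (ii) of Proposition~\ref{p:decoy}, by part (a). Conversely, suppose $A=A^*$ and let $\beta$ be a decoy for $a$. Pick $c\ne a$, and set $b(a)=a$ and $b(k)=c$ for $k\ne a$. In a state where $a$ is optimal, \eqref{D1} forces $q$ to be the pure action $a$. In a state $\omega$ where $c$ is optimal, \eqref{D2} becomes $r(a,\omega)\le\beta(a)\,r(a,\omega)$, so $\beta(a)=1$. Thus every decoy is a point mass, and the problem is flat if every action has one.
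\end{proof}

\end{document}
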